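\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The enthalpy in the nonlocal Stefan problem]
{Regularity and sharp convergence of the enthalpy in the nonlocal Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the melting problem $\p_th+(-\Delta)^s(h-1)_+=0$ in $\R^d$, for all
$d\ge1$ and $0<s<1$. We prove that the enthalpy $h$ is continuous across the free
boundary wherever the initial latent heat is continuous, which answers a question
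of Chu, Kim, Kim and Nam. Where the initial latent heat is $C^\alpha$, with
$\alpha\neq1-s$, the enthalpy is $C^{\min\{\alpha,1-s\}}$ in space. The data need
only be bounded elsewhere. For compactly supported data the estimate is uniform in
time, and in this form its exponent is optimal. We also extend the particle
representation of these authors to data with mushy regions and to recurrent
processes, and we identify the exact exponential rate of convergence to equilibrium.
\end{abstract}
\maketitle

\section{Introduction}

The melting of ice under nonlocal diffusion is modelled by
\begin{equation}\tag{$St_h$}\label{St}
\p_th+(-\Delta)^s\eta=0,\qquad \eta=(h-1)_+,\qquad h(0,\cdot)=\mu ,
\end{equation}
where $0<s<1$, $h$ is the \emph{enthalpy} and $\eta$ is the \emph{temperature}.
Water occupies $\Om:=\{\eta>0\}$, and $\p\Om$ is the free boundary. The function
$\mu\wedge1:=\min\{\mu,1\}$ is the initial latent heat, and $\{0<\mu<1\}$ is the
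initial \emph{mushy region}. The problem is well posed for bounded data and its
temperature is continuous \cite{AC10,DEV}. A logarithmic modulus of continuity for
the temperature in two-phase problems is given in \cite{KLP}.

\medskip

Chu, Kim, Kim and Nam \cite{CKKN}, building on the local theory of \cite{KK}, solved
\eqref{St} by optimally stopping a $2s$-stable process. Their main theorem on melting
\cite[Theorem 1.2]{CKKN} identifies $h$ with the law of the stopped process, shows
that $w:=\int_0^t\eta$ solves a parabolic obstacle problem, and gives exponential
convergence of $h$ in $L^1$ at some rate. It assumes that $\mu>1$ on its compact
support and that $d>2s$. The rate comes from a large ball containing the water.

They leave open whether $h$ is continuous \cite[Section 5.3.1 and Remark 7.3]{CKKN}.
For $s=1$ it is not, since it jumps by the latent heat across $\p\Om$. For $s<1$,
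continuity was found for the one-dimensional self-similar solution in \cite{DEV}.
Llorca and V\'azquez \cite{LV} recently showed that this solution is $C^{1,\alpha}$
when $s<1/2$ and is not Lipschitz when $s\ge1/2$.

\medskip

Since $h=\mu-(-\Delta)^sw$, this is a regularity question for the obstacle problem.
The closest result is due to Caffarelli and Figalli \cite{CF}, who prove that the
fractional Laplacian of the solution is $C^{1-s}$ in space. Refinements are in
\cite{BFR,RT,FRS}, and the time derivative for smooth moving obstacles is studied in
\cite{ACM}. These results assume that the obstacle is at least $C^2$ on all of
$\R^d$. That excludes every datum in \cite[Theorem 1.2]{CKKN}, and a local theory is
asked for there. For the \emph{elliptic} problem, rough obstacles and local
estimates are treated in \cite{CDS,RTW}; the second paper also adapts its Bernstein
technique to a priori estimates for parabolic equations.

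Our goal is to supply such a local theory for \eqref{St}, to remove the two
restrictions in \cite[Theorem 1.2]{CKKN}, and to find the true rate of convergence.

\subsection{Main results and ideas}

Throughout, $d\ge1$, $0<s<1$, and
\[
0\le\mu\in L^\infty(\R^d),\qquad |\{\mu>1\}|>0 .
\]
(If $\mu\le1$, then $h\equiv\mu$.) We let $h$ be the bounded weak solution of
\eqref{St}, defined at every point by \eqref{precise} below.

Let $X$ be the L\'evy process with generator $-(-\Delta)^s$. For compactly supported
$\mu$ we start $X$ from the finite measure $\mu\,dx$ and consider
\begin{equation}\label{P}
\mathcal P_1(\mu):=\inf\Big\{\mathcal C(\tau'):=\E\int_0^{\tau'}L(t,X_t)\,dt\ :\
X_{\tau'}\text{ has a density bounded by }1\Big\},
\end{equation}
over randomized stopping times of finite mean. As in \cite{CKKN}, the cost is of
\emph{Type (II)} if $L\ge0$ is strictly decreasing in $t$, and $L$, $\p_tL$ are
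bounded and continuous. With $\vartheta$ uniform on $[0,1]$ and independent of $X$,
set
\begin{equation}\label{tau}
\tau:=\begin{cases}0&\text{if }\vartheta\mu(X_0)\le1,\\
\inf\{t>0:(t,X_t)\notin\Om\}&\text{otherwise.}\end{cases}
\end{equation}
For a bounded open set $G$, let
$\lambda_1(G):=\inf\{\int\phi(-\Delta)^s\phi:\phi\in C_c^\infty(G),\ \|\phi\|_2=1\}$.

\begin{theorem}[Melting with general data: Theorems \ref{t:rep} and \ref{t:rate}]
\label{A}
Let $\mu$ have compact support.
\begin{itemize}
\item[(a)] $h(t)$ is the density of $X_{t\wedge\tau}$, and $\eta(t)$ is the density
of $X_t$ on $\{\tau>t\}$. The time $\tau$ is at most the exit time of a ball. It is
optimal in \eqref{P} for every Type (II) cost, and every optimizer produces the same
pair $(h,\eta)$.
\item[(b)] $w$ is the unique solution of
\begin{equation}\label{obs}
\min\{\p_tw+(-\Delta)^sw+1-\mu,\ w\}=0,\qquad w(0,\cdot)=0,
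\end{equation}
such that $w,\p_tw,(-\Delta)^sw\in L^\infty_{loc}([0,\infty);L^2)$.
\item[(c)] $w(t)$ converges uniformly to a compactly supported solution $u$ of
$\min\{(-\Delta)^su+1-\mu,u\}=0$. Put $\nu:=\mu-(-\Delta)^su$, $E:=\{u>0\}$ and
$\lambda:=\lambda_1(E)$. Then
\[
\|h(t)-\nu\|_{1}\le2|E|^{1/2}\|(\mu-1)_+\|_2\,e^{-\lambda t},\qquad
\lim_{t\to\infty}\frac1t\log\|h(t)-\nu\|_{1}=-\lambda .
\]
\end{itemize}
\end{theorem}

Our principal result concerns regularity. Call $x_0$ a \emph{thick point} if there
are $c>0$ and $r_j\to0$ such that each $B_{r_j}(x_0)$ contains a ball of radius
$cr_j$ on which $\mu\ge1$ a.e. For $\theta>0$ put
\[
\omega_\gamma(\theta):=\theta^{\gamma/2s}\ \text{ if }\gamma<2s,\qquad
\theta(1+|\log\theta|)\ \text{ if }\gamma=2s,\qquad \theta\ \text{ if }\gamma>2s .
\]

\begin{theorem}[Regularity of the enthalpy: Theorems \ref{t:cont} and \ref{t:holder}]
\label{B}
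Let $D\subset\R^d$ be open, and let $D^*$ be the union of $D$ and the thick points.
\begin{itemize}
\item[(a)] If $\mu\wedge1$ is continuous in $D$, then $h$ is continuous at every
point of $(0,\infty)\times D^*$.
\item[(b)] Suppose $\mu\wedge1\in C^\alpha_{loc}(D)$ with $\alpha\in(0,1]$,
$\alpha\ne1-s$. Let $\gamma:=\min\{\alpha,1-s\}$ and $t_0>0$. Then each point of
$D^*$ has a neighborhood $B$ such that, for every $T>t_0$,
\[
|h(t,x)-h(t',x')|\le C\big(|x-x'|^\gamma+\omega_\gamma(|t-t'|)\big)
\quad\text{on }[t_0,T]\times B .
\]
If $\mu$ has compact support, $C$ does not depend on $T$.
\end{itemize}
\end{theorem}

The temperature inherits the same estimate. For the data of \cite{CKKN}, we may take
$\alpha=1$ and let $D$ be the complement of $\p(\operatorname{supp}\mu)$. If that
boundary is Lipschitz, the conclusion is global.

\begin{corollary}[Global estimate and its optimality]\label{C}
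Let $\Sigma$ be a bounded Lipschitz open set, with $\mu>1$ in $\Sigma$ and $\mu=0$
elsewhere. Then $h$ is continuous on $(0,\infty)\times\R^d$, and
\[
\sup_{t\ge t_0}\|h(t)\|_{C^{1-s}(\R^d)}<\infty\ \text{ for all }t_0>0,\qquad
\|h(t)-\nu\|_\infty\le Ce^{-\frac{1-s}{1+s}\lambda t}.
\]
For every such $\mu$, the first bound fails with any exponent larger than $1-s$.
\end{corollary}

Nor can $\alpha$ be improved in Theorem \ref{B}, since $h-\mu$ is smooth in $x$
inside the ice. We do not claim that $\omega_\gamma$ or the $L^\infty$ rate is
optimal. On bounded time intervals, more regularity is known for $s<1/2$ and
globally smooth obstacles \cite{RT}. The freezing problem of \cite{CKKN} is not
considered here.

\medskip

Let us describe the proof of Theorem \ref{B}. The heat received by an ice point is a
singular integral of $w\ge0$. Its finiteness forces $w=o(r^{2s})$ around that point.
If the point had enthalpy below $1$, a barrier of height $\e r^{2s}$ would then keep
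the water away. Thus $h=1$ on $\p\Om$, and continuity follows.

For the H\"older estimate, the global semiconvexity used in \cite{CF} is not
available. We show instead that $w$ is locally convex up to an error $r^{2s+\alpha}$
at scale $r$. We then use two ideas from \cite{AC04,Si,CF}: convexity confines the
set where $(-\Delta)^sw$ is large to a half-space, and the first eigenvalue of a slit
sphere turns this into decay of order $1-s$. Our iteration compares $(-\Delta)^sw$
with a level that changes with the scale. It needs no preliminary H\"older estimate,
and it tolerates the convexity error without loss in the exponent.

\section{Preliminaries}

We write $A:=(-\Delta)^s$ and $\sigma:=1-s$. The kernel of $A$ is
$K(z):=C_{d,s}|z|^{-d-2s}$. The semigroup $P_\theta=e^{-\theta A}$ has kernel
$p_\theta(z)=\theta^{-d/2s}p_1(\theta^{-1/2s}z)$, and $P^G_\theta$ is the semigroup
killed on leaving an open set $G$. For standard facts about these objects and about
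$X$ we refer to \cite{Be,Bo}. In particular,
\begin{equation}\label{heat}
p_\theta(z)\asymp\min\{\theta^{-d/2s},\theta K(z)\},\qquad
|\nabla^kp_1(z)|+|\nabla^kAp_1(z)|\le C_k(1+|z|)^{-d-2s-k}.
\end{equation}
Equations are understood in distributions. If $v$ and $Av$ are bounded, then by
density we may use test functions in $W^{2,1}$. Hence
\begin{equation}\label{semi}
\|P_\theta v-v\|_\infty\le\theta\|Av\|_\infty .
\end{equation}
The Poisson kernel of $B_R$ for $(-\Delta)^a$, $0<a<1$, is
\begin{equation}\label{poisson}
c_{d,a}\Big(\frac{R^2-|x|^2}{|y|^2-R^2}\Big)^a|x-y|^{-d},\qquad |x|<R<|y| .
\end{equation}

\begin{lemma}[Maximum principle]\label{l:mp}
Let $f$ be bounded, continuous near $x_1$, and satisfy $f\le f(x_1)$ in $\R^d$. If
$Af\le0$ near $x_1$, then $f=f(x_1)$ a.e.
\end{lemma}
\begin{proof}
For small $R$, mollification shows that $f(x_1)$ is at most the average of
$f(x_1+\cdot)$ against \eqref{poisson} with $x=0$, $a=s$. That kernel is positive
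outside $\overline B_R$.
\end{proof}

A weak solution of \eqref{St} is a bounded $h$ such that
$\iint(h\,\p_t\phi-(h-1)_+A\phi)+\int\mu\,\phi(0,\cdot)=0$ for all
$\phi\in C_c^\infty([0,\infty)\times\R^d)$. The following is the only result on
\eqref{St} that we take from the literature.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{DEV}, based on \cite{AC10}}]\label{t:known}
There is a unique weak solution. It satisfies $0\le h\le\|\mu\|_\infty$, and $\eta$
is continuous on $(0,\infty)\times\R^d$. If $\mu\in L^1$, then $\int h(t)=\int\mu$
for a.e.\ $t$, and $h\in C([0,\infty);L^1_{loc})$.
\end{theorem}

Thus $\Om$ is open, $w$ is continuous, and $w$ is Lipschitz in $t$. We set
$\Om_t:=\{\eta(t,\cdot)>0\}$ and $\zeta:=(1-h)_+$, so that $h=1+\eta-\zeta$.
Conservation of positivity, which is part of the next lemma, also appears in
\cite{DEV}.

\begin{lemma}\label{l:basic}
After a modification on a null set of times, $h$ is weak-$*$ continuous in $t$, and
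for every $t>0$ we have $\eta(t)=(h(t)-1)_+$ a.e.\ and
\begin{equation}\label{hw}
h(t)=\mu-Aw(t).
\end{equation}
Moreover $(\p_t+A)\eta=0$ in $\Om$, $\zeta$ is nonincreasing in $t$, and
\begin{equation}\label{lower}
\eta(t)\ge P^G_{t-t_1}\eta(t_1)\qquad\text{for $t>t_1>0$ and open $G\Subset\Om_{t_1}$.}
\end{equation}
Consequently $\Om_t$ increases with $t$, $\Om=\{w>0\}$, and $w(t)\not\equiv0$ for $t>0$.
\end{lemma}
\begin{proof}
Testing with products gives \eqref{hw} for a.e.\ $t$. Its right side is continuous in
$t$ as a distribution, and we take it as the definition of $h(t)$. The function
$1+\eta(t)-h(t)$ is nonnegative and vanishes on $\Om_t$ for a.e.\ $t$, hence for all
$t>0$ by continuity. This gives $\eta(t)=(h(t)-1)_+$.

The equation reads $(\p_t+A)\eta=\p_t\zeta$, and the right side vanishes in $\Om$.
Let $\eta_\e$ be a space-time mollification, and let $\Phi$ be smooth, convex and zero
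on $(-\infty,\delta]$, where $\delta>0$. On a compact subset of
$(0,\infty)\times\R^d$, for small $\e$,
\[
(\p_t+A)\Phi(\eta_\e)\le\Phi'(\eta_\e)(\p_t+A)\eta_\e=0 .
\]
Letting $\e\to0$ and then $\Phi\to(\cdot)_+$, we obtain $\p_t\zeta\le0$.

It follows that $\zeta=0$, and so $(\p_t+A)\eta=0$, near
$[t_1,\infty)\times\overline G$. Dynkin's formula for $\eta_\e\ge0$ gives
\eqref{lower}, whose right side is positive in $G$. Finally, $w(t)\equiv0$ would give
$\mu=h(t)\le1$.
\end{proof}

\section{Melting with a Mushy Region}

In this section $\mu$ has compact support, and $\eta_0:=(\mu-1)_+$. We start from the
solution of \eqref{St} and construct the stopping time from it. No Riesz potentials
are used, so transience plays no role. For integrable kernels, the variable $w$ was
used to identify the long-time limit in \cite{BCQ}.

\subsection{The optimal stopping time}

\begin{lemma}[Compact active region]\label{l:compact}
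There is $\bar u\in C_c^\infty(\R^d)$ with $w(t)\le\bar u$ for all $t$.
\end{lemma}
\begin{proof}
Take $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$. Then
$A\phi\ge c>0$ in $B_1$, and $A\phi\ge-C|x|^{-d-2s}$ elsewhere. Let
$\operatorname{supp}\mu\subset B_R$, $R_j:=2^jR$, and
\[
\bar u(x):=\e\sum_{j=1}^NR_j^{2s}\phi(x/R_j),\qquad\text{so that}\quad
A\bar u(x)=\e\sum_{j=1}^N(A\phi)(x/R_j).
\]
Only the terms with $R_j\le|x|$ can be negative, and they are controlled by a
geometric series. So $A\bar u\ge-1$ for a small $\e$ independent of $N$. For large $N$
we also have $A\bar u\ge\|\mu\|_\infty$ in $B_R$. Hence $A\bar u\ge\mu-1$ in $\R^d$.

The function $w(t)$ is integrable, and it is uniformly continuous by \eqref{semi}, so
it vanishes at infinity. A positive maximum of $w(t)-\bar u$ would lie in $\Om_t$,
where $A(w(t)-\bar u)\le\mu-1-A\bar u\le0$. Lemma \ref{l:mp} rules this out.
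\end{proof}

The time \eqref{tau} is a reversed barrier time, related to Rost's filling scheme
\cite{Ro}. We prove its optimality by showing that it minimizes occupation densities.

\begin{theorem}[Particle representation]\label{t:rep}
Parts (a) and (b) of Theorem \ref{A} hold.
\end{theorem}
\begin{proof}
\emph{The active particles.} Fix $0<\e<t$, and let $T_n$ be the minimum of $t-\e$ and
the first time $r$ at which $\eta(t-r,X_r)\le1/n$. The part of $\{\eta\ge1/n\}$ with
times in $[\e,t]$ is a compact subset of $\Om$. So Dynkin's formula, applied to
mollifications, gives $\eta(t,x)=\E_x\eta(t-T_n,X_{T_n})$. As $n\to\infty$,
\[
\eta(t,x)=\E_x\Big[\eta(\e,X_{t-\e});\ \inf_{0\le r\le t-\e}\eta(t-r,X_r)>0\Big].
\]
Almost surely the infimum is unchanged when $X_r$ is replaced by $X_{r-}$. Since $X$
is reversible with respect to Lebesgue measure, for $\phi\in C_c^\infty$ we get
\[
\int\phi\,\eta(t)=\int\eta(\e,x)\,
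\E_x\Big[\phi(X_{t-\e});\ \inf_{0\le r\le t-\e}\eta(\e+r,X_r)>0\Big]dx .
\]
Apply quasi-left-continuity to the first times at which $\eta(\e+r,X_r)\le1/n$. It
shows that the last infimum is a.s.\ attained when it is zero. So the event may be
replaced by $\{(\e+r,X_r)\in\Om\text{ for all }r\le t-\e\}$.

By Theorem \ref{t:known} and Lemma \ref{l:compact}, both $\eta(\e)$ and $P_\e\eta_0$
tend to $\eta_0$ in $L^1$. The Markov property therefore gives
\[
\int\phi\,\eta(t)=\int\eta_0(x)\,\E_x\big[\phi(X_t);\ (r,X_r)\in\Om
\text{ for all }r\in[\e,t]\big]dx+o(1).
\]
On $\{\vartheta\mu(X_0)>1\}$ the density of $X_0$ is $\eta_0$. Since $\Om$ is open and
paths are right continuous, letting $\e\to0$ yields
$\int\phi\,\eta(t)=\E[\phi(X_t);\tau>t]$.

\emph{The stopped particles.} By Dynkin's formula and \eqref{hw},
\[
\E\phi(X_{t\wedge\tau})=\int\mu\phi-\int w(t)A\phi=\int h(t)\phi .
\]
Thus $X_\tau$ has density $h(t)\wedge1$ on $\{\tau\le t\}$. By Lemma \ref{l:compact},
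$\tau$ is at most the exit time of a ball. Hence $\tau$ is admissible in \eqref{P}.

\emph{Optimality.} Let $\tau'$ be admissible. Let $\eta'(t)\le P_t\mu$ be the density
of $X_t$ on $\{\tau'>t\}$, let $\rho'(t)\le1$ be that of $X_{\tau'}$ on
$\{\tau'\le t\}$, and put $w':=\int_0^t\eta'$. Dynkin's formula and \eqref{hw} give
\begin{equation}\label{ww}
\p_tw'+Aw'=\mu-\rho',\qquad \p_tw+Aw=\mu-h\wedge1 .
\end{equation}
For $f:=w-w'$, the functions $f,\p_tf,Af$ lie in $L^\infty_{loc}([0,\infty);L^2)$, and
$\p_tf+Af\le0$ on $\{f>0\}\subset\Om$. Therefore
$\frac12\frac d{dt}\|f_+\|_2^2\le-\int f_+Af\le0$, and $w\le w'$. By Tonelli's theorem,
\[
\mathcal C(\tau')=\int L(\infty,x)\,w'(\infty,x)\,dx+\iint(-\p_tL)\,w'\,dt\,dx .
\]
Hence $\mathcal C(\tau')\ge\mathcal C(\tau)$. Since $L$ is strictly decreasing and
$w'-w$ is continuous in $t$, equality forces $w'=w$. Then $\eta'=\eta$ and
$\eta'+\rho'=h$.

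The second identity in \eqref{ww} gives \eqref{obs}. Uniqueness follows from the same
energy estimate, applied to the difference of two solutions.
\end{proof}

\subsection{The rate of convergence}

\begin{theorem}[Exact exponential rate]\label{t:rate}
Part (c) of Theorem \ref{A} holds, and $\|u-w(t)\|_\infty\le Ce^{-\lambda t}$.
\end{theorem}
\begin{proof}
Let $u:=\sup_tw(t)\le\bar u$. Then $E=\bigcup_t\Om_t$ is bounded and open, and
$\eta_0=\lim_{\e\to0}\eta(\e)$ vanishes a.e.\ outside $E$. Theorem \ref{t:rep} gives
$\eta(t)\le P^E_t\eta_0$. Since $\|P_t^E\|_{L^2\to L^2}=e^{-\lambda t}$ and $P_1^E$
maps $L^2$ to $L^\infty$,
\[
\|\eta(t)\|_1\le|E|^{1/2}\|\eta_0\|_2\,e^{-\lambda t},\qquad
\|\eta(t)\|_\infty\le Ce^{-\lambda t}.
\]
The second bound gives the estimate on $u-w(t)$. By \eqref{hw}, the increasing limit
of $h(t)\wedge1$ is $\nu=\mu-Au$. Hence $\nu\le1$, with equality a.e.\ in $E$, which
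is the obstacle problem for $u$.

By monotone convergence $\int\nu=\int\mu=\int h(t)$. In the decomposition
$h-\nu=\eta-(\nu-h\wedge1)$, the two terms are nonnegative and the second vanishes
where the first is positive. Therefore
\[
\|h(t)-\nu\|_1=2\|\eta(t)\|_1 ,
\]
and the upper bound follows.

For the lower bound, let $G\Subset E$ be open and nonempty. Then $G\Subset\Om_{t_1}$
for some $t_1$. Let $\phi_G\ge0$ be a first Dirichlet eigenfunction of $G$; it is
bounded. By \eqref{lower},
\[
\|\phi_G\|_\infty\|\eta(t)\|_1\ge e^{-\lambda_1(G)(t-t_1)}\int\eta(t_1)\phi_G>0 .
\]
It remains to note that $\inf_{G\Subset E}\lambda_1(G)=\lambda$, by the definition of
$\lambda_1$.
\end{proof}

\section{Continuity of the Enthalpy}

From now on $\mu$ need not have compact support. For $t>0$ and $x\notin\Om_t$, define
\[
\kappa(t,x):=\int_{\R^d}w(t,y)K(x-y)\,dy .
\]
By Lemma \ref{l:basic}, $\kappa>0$. The next lemma holds at \emph{every} ice point,
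including those on the free boundary.

\begin{lemma}[Behavior at ice points]\label{l:ice}
Let $t>0$ and $x_0\notin\Om_t$. Then $\kappa:=\kappa(t,x_0)$ is finite, and the
following hold as $r\to0$.
\begin{itemize}
\item[(a)] $\sup_{B_r(x_0)}w(t)=o(r^{2s})$.
\item[(b)] $\int_{|y-x_0|\ge2r}w(t,y)K(x-y)\,dy\to\kappa$, uniformly for
$x\in B_r(x_0)$.
\item[(c)] If $\phi_r\in C_c^\infty(B_r(x_0))$ are probability densities with
$|D^2\phi_r|\le Cr^{-d-2}$, then $\int(h(t)-\mu)\phi_r\to\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_0=0$ and $v:=w(t)$. By \eqref{semi}, $\theta^{-1}P_\theta v(0)\le\|Av\|_\infty$.
Fatou's lemma and \eqref{heat} give $\kappa<\infty$. Consequently
\[
\int_{B_{2r}}v\le Cr^{d+2s}\int_{B_{2r}}vK=o(r^{d+2s}).
\]
For $|x|<r$ and $|y|\ge2r$ we have $K(x-y)\le2^{d+2s}K(y)$. So (b) follows by
dominated convergence. The same bound, with \eqref{heat} and \eqref{semi} at
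$\theta=\e r^{2s}$, gives for $|x|<r$
\[
v(x)\le P_\theta v(x)+\theta\|Av\|_\infty
\le C\e^{-d/2s}r^{-d}\int_{B_{2r}}v+C\e r^{2s}(\kappa+\|Av\|_\infty).
\]
Divide by $r^{2s}$, and let $r\to0$ and then $\e\to0$. This proves (a).

For (c), write $\int(h(t)-\mu)\phi_r=-\int vA\phi_r$. Since $|A\phi_r|\le Cr^{-d-2s}$,
the contribution of $B_{2r}$ is $o(1)$. Outside $B_{2r}$ we have $-A\phi_r=K*\phi_r$,
and (b) applies.
\end{proof}

Using (c) at the Lebesgue points of $h(t)-\mu$, we find for each $t>0$ that a.e.
\begin{equation}\label{precise}
h(t,x)=\begin{cases}1+\eta(t,x)&\text{if }x\in\Om_t,\\
\mu(x)+\kappa(t,x)&\text{if }x\notin\Om_t.\end{cases}
\end{equation}
We use this version of $h$ in the rest of the paper.

\begin{lemma}[Instant melting]\label{l:instant}
Let $t>0$ and $x_0\notin\Om_t$. Then $x_0$ is not thick. If $\mu\wedge1$ is continuous
at $x_0$, then $\mu(x_0)<1$ and $h(t,x_0)\le1$.
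\end{lemma}
\begin{proof}
Since $h\le1+\eta$ a.e., and $\eta(t)$ is continuous and vanishes at $x_0$, Lemma
\ref{l:ice}(c) gives
\[
0<\kappa(t,x_0)\le\liminf_{r\to0}\int(1-\mu\wedge1)\phi_r .
\]
At a thick point we could choose $\phi_{r_j}$ so that these integrals vanish. At a
point of continuity they tend to $1-\mu(x_0)\wedge1$.
\end{proof}

\begin{lemma}[Unsaturated ice is interior]\label{l:key}
Let $t_0>0$ and $x_0\notin\Om_{t_0}$. If $\mu$ is continuous at $x_0$ and
$h(t_0,x_0)<1$, then $w$ vanishes in a space-time neighborhood of $(t_0,x_0)$.
\end{lemma}
\begin{proof}
Let $x_0=0$ and $2\delta:=1-h(t_0,0)$. Fix a smooth $\varphi\ge0$ with $\varphi=0$ in
$B_{1/2}$ and $\varphi=1$ outside $B_{3/4}$, and let $\e:=\delta/\|A\varphi\|_\infty$.
By Lemma \ref{l:ice}, there is $r>0$ such that, for $t=t_0$,
\[
\sup_{B_{2r}}w(t)<\e r^{2s},\qquad
\sup_{x\in B_r}\Big(\mu(x)-1+\int_{|y|\ge2r}w(t,y)K(x-y)\,dy\Big)<-\delta .
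\]
As $w$ is Lipschitz in time, both inequalities persist for $t$ near $t_0$. For such
$t$ let
\[
f:=w(t)\chi_{B_{2r}}-\e r^{2s}\varphi(\cdot/r).
\]
This function is negative outside $B_{3r/4}$. If it is positive somewhere, it attains
its maximum at a point of $B_{3r/4}\cap\Om_t$. Near that point $h\ge1$, and so
\[
Af(x)\le\mu(x)-1+\int_{|y|\ge2r}w(t,y)K(x-y)\,dy+\delta\le0 .
\]
This contradicts Lemma \ref{l:mp}. Thus $f\le0$, and $w(t)=0$ in $B_{r/2}$.
\end{proof}

\begin{theorem}[Continuity]\label{t:cont}
Part (a) of Theorem \ref{B} holds.
\end{theorem}
\begin{proof}
In $\Om$, $h=1+\eta$ is continuous. By Lemma \ref{l:instant} it remains to consider
$(t_0,x_0)\notin\Om$ with $x_0\in D$ and $\mu(x_0)<1$. Then $\mu$ is continuous near
$x_0$. If $w$ vanishes near $(t_0,x_0)$, then $\kappa$ is continuous there by
dominated convergence.

Otherwise $h(t_0,x_0)=1$, by Lemmas \ref{l:instant} and \ref{l:key}. Let
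$(t,x)\to(t_0,x_0)$. Within $\Om$ we have $h=1+\eta\to1$. Outside $\Om$ we have
$h\le1$ by Lemma \ref{l:instant}, while Fatou's lemma gives
$\liminf h\ge h(t_0,x_0)=1$.
\end{proof}

\section{H\"older Regularity of the Enthalpy}

The main step toward Theorem \ref{B}(b) is an estimate for $\zeta$.

\begin{proposition}\label{p:zeta}
Let $\mu\in C^\alpha(\overline B_5)$ with $\alpha\in(0,1]\setminus\{\sigma\}$, and let
$\gamma=\min\{\alpha,\sigma\}$. Then $\|\zeta(t)\|_{C^\gamma(B_{1/4})}\le C$ for
$0<t\le T$. The constant depends only on $d$, $s$, $\alpha$ and upper bounds for
$\|\mu\|_\infty$, $\|\mu\|_{C^\alpha(B_5)}$ and $\|w(T)\|_\infty$.
\end{proposition}

We work under these hypotheses in Sections \ref{s:convex}--\ref{s:iter}. Decreasing
$\alpha$ without changing $\gamma$, we may assume that $\alpha<2\sigma$. Then
\[
\beta:=\alpha+2s<2 .
\]

\subsection{Approximate convexity}\label{s:convex}

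A \emph{Jensen difference of scale $r$} is an operator
\[
Jf(x):=f(x)-\sum_im_if(x+z_i),
\]
where the sum is finite, $m_i\ge0$, $\sum m_i=1$, $\sum m_iz_i=0$ and $|z_i|\le r$. It
commutes with convolutions, and $|Jf|\le r^2\|D^2f\|_\infty$.

To localize, we split $K$ into a short-range part and a smooth part, as is done in
\cite{RTW}. The smooth part supplies a large zeroth-order term, so no Bernstein
function is needed.

\begin{lemma}\label{l:convex}
For every Jensen difference of scale $r\le1$, we have $Jw\le Cr^\beta$ in
$[0,T]\times B_1$.
\end{lemma}
\begin{proof}
Let $g\in C_c^\alpha(\R^d)$ be $1-\mu$ times a fixed cutoff equal to $1$ in $B_4$. Put
$\psi:=\int_0^1P_\theta g\,d\theta$, so that $A\psi=g-P_1g$. By \eqref{heat} and
$\beta<2$,
\[
\|J\psi\|_\infty\le C\int_0^1\min\{r^\alpha,\ r^2\theta^{(\alpha-2)/2s}\}\,d\theta
\le Cr^\beta .
\]
By \eqref{hw}, $v:=w+\psi$ satisfies $\p_tv+Av=\zeta-P_1g$ in $B_4$ for every $t>0$.
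Let $f:=Jv-\|J\psi\|_\infty$. Where $w=0$ we have $Jw\le0$, and in $\Om$ we have
$J\zeta\le0$. Therefore
\begin{equation}\label{sub}
\{f>0\}\subset\Om,\qquad \p_tf+Af\le Cr^2\quad\text{in }\Om\cap\{|x|<3\}.
\end{equation}
It suffices to prove that $M:=\max_{[0,T]\times\overline B_2}(4-|x|^2)^2f\le Cr^2$.

Suppose $M>0$. Let $f_\e$ be a mollification in $x$, and let $M_\e$ be the
corresponding maximum, attained at $(t_1,x_1)$. Then $M_\e\to M$. For small $\e$, the
point $(t_1,x_1)$ lies in the compact set where $(4-|x|^2)^2f\ge M/2$, which is
contained in $\Om$. So $f_\e$ satisfies the inequality in \eqref{sub} classically at
that point. There $\p_tf_\e\ge0$, and hence $Af_\e\le Cr^2$.

Let $\delta:=2-|x_1|$ and $\ell:=\theta\delta$, where $\theta\le1/2$ is to be chosen.
Using a radial cutoff at scale $\ell$, write $K=K^0+K^1$ with $K^0,K^1\ge0$, $K^0$
supported in $B_\ell$, and
\[
\int K^1=c\,\ell^{-2s},\qquad \|D^2K^1\|_1\le C\ell^{-2-2s}.
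\]
Let $\varphi:=(4-|x|^2)^{-2}$. At time $t_1$, $M_\e\varphi$ touches $f_\e$ from above
at $x_1$. Also $\varphi(x_1)\ge(4\delta)^{-2}$, and $|D^2\varphi|\le C\delta^{-4}$ in
$B_\ell(x_1)$. Finally $K^1*f_\e\le\sup J(K^1*v)\le Cr^2\ell^{-2-2s}$. Thus
\begin{align*}
Cr^2&\ge\mathrm{P.V.}\!\int\big(f_\e(x_1)-f_\e(x_1+z)\big)K^0(z)\,dz
+f_\e(x_1)\int K^1-K^1*f_\e(x_1)\\
&\ge M_\e\,\delta^{-2}\ell^{-2s}\big(c/16-C\theta^2\big)-Cr^2\ell^{-2-2s}.
\end{align*}
Fix $\theta=\theta(d,s)$ so that the bracket is at least $c/32$. Since $\ell\le1$, we
get $M_\e\le Cr^2$.
\end{proof}

\subsection{Confinement to a half-space}

Fix $t\in(0,T]$ and omit it from the notation. For $y\ne0$ set
\[
K_y(z):=C_{d,s}(|z|^2+y^2)^{-\frac{d+2s}2},\qquad U(\cdot,y):=K_y*w,\qquad
V:=-U-\frac y{2s}\,\p_yU .
\]
The function $V$ is the conjugate Caffarelli--Silvestre extension \cite{CS}. More
precisely, let $Q_y$ be the probability density proportional to
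$(|z|^2+y^2)^{-(d+2\sigma)/2}$. Then
\begin{equation}\label{V}
V(\cdot,y)=Q_y*Aw=Q_y*(\mu-h).
\end{equation}
To check this, let $y>0$, put $\rho=y|\xi|$, and let $\mathsf K_a$ be the modified
Bessel function. We have
\[
y^{2s}\widehat K_y=\frac{s2^{1+s}}{\Gamma(\sigma)}\rho^s\mathsf K_s(\rho),\qquad
\widehat Q_y=\frac{2^s}{\Gamma(\sigma)}\rho^\sigma\mathsf K_\sigma(\rho),\qquad
(\rho^s\mathsf K_s)'=-\rho^s\mathsf K_\sigma .
\]
These identities give $-K_y-\frac y{2s}\p_yK_y=AQ_y$, and \eqref{V} follows.

By \eqref{V} and Theorem \ref{t:cont}, $|V|\le\|\mu\|_\infty$, and $V$ extends
continuously to $B_4\times\R$ with $V(\cdot,0)=\mu-h$. For $y\ne0$ it solves
\begin{equation}\label{ext}
\operatorname{div}(|y|^{1-2\sigma}\nabla V)=0 .
\end{equation}
If $w$ vanishes near $x$, then $U$ and $V$ are smooth near $(x,0)$ and even in $y$, so
\eqref{ext} holds weakly across $\{y=0\}$ there. Finally, $K_y\uparrow K$ as
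$y\downarrow0$. By \eqref{precise},
\begin{equation}\label{UV}
-U(x,y)\downarrow V(x,0)\quad\text{as }y\downarrow0,\qquad
\text{for }x\in B_4\text{ with }w(x)=0 .
\end{equation}

\begin{lemma}\label{l:half}
There is a constant $C_1$ with the following property. Let $x_0\in B_{1/4}$ satisfy
$w(x_0)=0$, and let $0<y\le r\le1/4$. Then the compact set
\[
S:=\{x\in\overline B_r(x_0):V(x,0)\ge-U(x_0,y)+C_1y^{-2s}r^\beta\}
\]
lies in the interior of $\{w=0\}$, and in $\{(x-x_0)\cdot\mathbf n>0\}$ for some unit
vector $\mathbf n$.
\end{lemma}
\begin{proof}
By \eqref{UV} and Lemma \ref{l:instant}, $-U(x_0,y)\ge\mu(x_0)-1$. So for $x\in S$,
\[
h(x)=\mu(x)-V(x,0)\le1+\mu(x)-\mu(x_0)-C_1r^\alpha<1
\]
if $C_1$ is large. Since $h$ is continuous, $w=0$ near $x$.

For the second claim it is enough to show that $x_0$ is not in the convex hull of $S$.
Otherwise there is a Jensen difference of scale $r$ with all $x_0+z_i\in S$. By
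\eqref{UV},
\[
JU(x_0,y)\ge U(x_0,y)+\sum_im_iV(x_0+z_i,0)\ge C_1y^{-2s}r^\beta .
\]
Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. We
have $\int K_y=Cy^{-2s}$, and $\|D^2((1-\chi)K_y)\|_1\le C$ uniformly in $y$. Lemma
\ref{l:convex} gives
\[
JU(x_0,y)=(\chi K_y)*Jw(x_0)+J\big(((1-\chi)K_y)*w\big)(x_0)
\le Cy^{-2s}r^\beta+Cr^2 .
\]
For large $C_1$ these two bounds are incompatible.
\end{proof}

\subsection{The iteration}\label{s:iter}

Fix $x_0\in B_{1/4}$ with $w(x_0)=0$. Let $\BB_\rho\subset\R^{d+1}$ be the ball of
radius $\rho$ centered at $(x_0,0)$, and put
\[
N_\rho(Z):=\Big(\int_{\p\BB_\rho}|y|^{1-2\sigma}Z^2\Big/
\int_{\p\BB_\rho}|y|^{1-2\sigma}\Big)^{1/2}.
\]

\begin{proof}[Proof of Proposition \ref{p:zeta}]
Let $\e\in(0,1/2]$ and $\delta\in[0,1]$ be parameters to be chosen. For $k\ge2$ set
\begin{gather*}
r_k:=2^{-k},\qquad \e_k:=\e r_k^\delta,\qquad y_k:=\e_kr_k,\qquad
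e_k:=C_1\e_k^{-2s}r_k^\alpha,\\
c_k:=-U(x_0,y_k),\qquad a_k:=N_{r_k}\big((V-c_k)_+\big),\qquad
Z_k:=(V-c_k-e_k)_+ .
\end{gather*}
Below, $C_0$ denotes constants depending only on $d$ and $s$. By Lemma \ref{l:half},
the function $V-c_k-e_k$ satisfies the hypotheses of Lemma \ref{l:slit} in
$\BB_{r_k}$. Hence, for $\rho\le r_k$,
\begin{equation}\label{decay}
N_\rho(Z_k)\le(\rho/r_k)^\sigma a_k,\qquad
\max_{\overline\BB_{\rho/2}}Z_k\le C_0(\rho/r_k)^\sigma a_k .
\end{equation}

We first bound the change of level. Let
\[
q(y):=V(x_0,y)+U(x_0,y)=-\frac y{2s}\p_yU(x_0,y)
=C_0\int\frac{y^2\,w(x_0+z)}{(|z|^2+y^2)^{(d+2s+2)/2}}\,dz .
\]
Since $w\ge0$, the function $y^{d+2s}q(y)$ is nonnegative and nondecreasing for $y>0$.
As $y_k/4\le y_{k+1}\le y_k$,
\[
0\le c_k-c_{k+1}=2s\int_{y_{k+1}}^{y_k}q(y)\frac{dy}y\le C_0\,q(y_k)
=C_0\big(V(x_0,y_k)-c_k\big).
\]
Using \eqref{decay} with $\rho=2y_k$, we obtain
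\begin{equation}\label{level}
c_k-c_{k+1}\le C_0(e_k+\e_k^\sigma a_k).
\end{equation}
Next, $(V-c_{k+1})_+\le Z_k+e_k+c_k-c_{k+1}$. So \eqref{decay} and \eqref{level} give
\begin{equation}\label{rec}
a_{k+1}\le2^{-\sigma}(1+C_0\e_k^\sigma)\,a_k+C_0e_k .
\end{equation}
By \eqref{UV}, $c_2\ge-\|\mu\|_\infty$, so $a_2\le2\|\mu\|_\infty$.

If $\alpha<\sigma$, take $\delta=0$ and $\e$ so small that
$2^{-\sigma}(1+C_0\e^\sigma)<2^{-\alpha}$. Then $e_k=Cr_k^\alpha$, and \eqref{rec}
gives $a_k\le Cr_k^\alpha$.

If $\alpha>\sigma$, take $\e=1/2$ and $\delta>0$ with $\alpha-2s\delta>\sigma$. Then
$\prod_k(1+C_0\e_k^\sigma)$ and $\sum_ke_kr_k^{-\sigma}$ are finite, and \eqref{rec}
gives $a_k\le Cr_k^\sigma$.

In both cases $a_k+e_k\le Cr_k^\gamma$. By \eqref{UV}, $c_k\to V(x_0,0)$, so summing
\eqref{level} gives $c_k\le V(x_0,0)+Cr_k^\gamma$. For $|x-x_0|\le r_k/2$,
\eqref{decay} now yields
\[
V(x,0)\le c_k+e_k+C_0a_k\le V(x_0,0)+Cr_k^\gamma .
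\]
Since $\zeta=(1-\mu+V(\cdot,0))_+$ and $0\le\zeta\le1$, we conclude that
\begin{equation}\label{oneside}
\zeta(x)\le\zeta(x_0)+C|x-x_0|^\gamma\qquad\text{for }x\in B_{1/4}.
\end{equation}

It remains to prove \eqref{oneside} for $x_0\in B_{1/4}\cap\Om_t$. If $x\in\Om_t$, it
is trivial. Otherwise the segment from $x_0$ to $x$ contains a point $x_1\in\p\Om_t$.
There $w(x_1)=0$, and $\zeta(x_1)=0$ by continuity. So \eqref{oneside} at $x_1$ gives
the claim.
\end{proof}

\subsection{The estimate for the enthalpy}

\begin{theorem}[H\"older estimate]\label{t:holder}
Part (b) of Theorem \ref{B} holds.
\end{theorem}
\begin{proof}
Let $x_*\in D^*$ and $a:=t_0/2$. If $x_*\in\Om_a$, then $\zeta(t)=0$ in a fixed
neighborhood of $x_*$ for all $t\ge a$. Otherwise Lemma \ref{l:instant} shows that
$x_*\in D$ and $\mu(x_*)<1$, so $\mu$ is $C^\alpha$ near $x_*$. We then apply
Proposition \ref{p:zeta} to the solution $h(r^{2s}t,x_*+rx)$ with $r$ small.

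In either case there is $R>0$ such that $h$ is continuous on
$[a,\infty)\times B_{4R}(x_*)$ and $\|\zeta(t)\|_{C^\gamma(B_{4R}(x_*))}\le C$ for
$t\in[a,T]$. The constant depends on $T$ only through $\|w(T)\|_\infty$. By Lemma
\ref{l:compact}, this is bounded when $\mu$ has compact support.

\emph{Regularity in space.} We have $\p_th+Ah=-A\zeta$. So for $t\in[t_0,T]$,
\begin{equation}\label{duh}
h(t)=P_ah(t-a)-\int_0^aAP_\theta\,\zeta(t-\theta)\,d\theta
\end{equation}
in distributions. The first term is uniformly Lipschitz. With a cutoff, write
$\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is bounded in $C^\gamma(\R^d)$, and $\zeta_2$
is bounded and vanishes in $B_{3R}(x_*)$. By \eqref{heat},
$|\nabla^kAp_\theta(z)|\le C|z|^{-d-2s-k}$. So the contribution of $\zeta_2$ to
\eqref{duh} is uniformly Lipschitz in $B_{2R}(x_*)$.

Fix $0<\gamma'<\min\{\gamma,2s\}$. The kernels $Ap_\theta$ and $\nabla Ap_\theta$ have
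mean zero. By \eqref{heat}, $|AP_\theta\zeta_1|\le C\theta^{\gamma'/2s-1}$, which is
integrable in $\theta$. For $\Delta_z\zeta_1:=\zeta_1(\cdot+z)-\zeta_1$ we have
$[\Delta_z\zeta_1]_{C^{\gamma'}}\le C|z|^{\gamma-\gamma'}$, and in the same way
\[
\|AP_\theta\Delta_z\zeta_1\|_\infty\le C\min\big\{
|z|^{\gamma-\gamma'}\theta^{\frac{\gamma'}{2s}-1},\ |z|\,\theta^{\frac{\gamma-1}{2s}-1}\big\}.
\]
Use the first bound for $\theta<|z|^{2s}$ and the second otherwise. Since $\gamma<1$,
the integral in $\theta$ is at most $C|z|^\gamma$. Hence $h(t)$, and with it
$\eta(t)$, is bounded in $C^\gamma(B_{2R}(x_*))$.

\emph{Regularity in time.} Let $\phi_r$ be a standard mollifier with $r<R$. Then
$\p_t(\phi_r*h)=-A\phi_r*\eta$, where $A\phi_r$ has mean zero and
$|A\phi_r(z)|\le C(r+|z|)^{-d-2s}$. For $x\in B_R(x_*)$ we get
\[
|h(t,x)-h(t',x)|\le Cr^\gamma+C|t-t'|\int\frac{\min\{|z|^\gamma,1\}}{(r+|z|)^{d+2s}}\,dz .
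\]
If $|t-t'|<R^{2s}$, the choice $r=|t-t'|^{1/2s}$ gives $C\omega_\gamma(|t-t'|)$. For
larger $|t-t'|$ we use the boundedness of $h$.
\end{proof}

\section{Optimality and Uniform Convergence}

\begin{proposition}[Optimality of the exponent]\label{p:sharp}
Let $\mu$ have compact support, with $\mu\in\{0\}\cup(1,\infty)$ a.e. Then there is
$x_*\in\p E$ near which $\nu$ has no $C^{\gamma'}$ version for any $\gamma'>1-s$.
\end{proposition}
\begin{proof}
Since $\eta_0=0$ a.e.\ outside $E$, also $\mu=0$ a.e.\ outside $E$. Let
$f:=1-\nu=1-\mu+Au\ge0$. Outside $\overline E$ we have $f=1-K*u$, which is smooth and
tends to $1$ at infinity. In the same set,
\[
(-\Delta)^\sigma f=-(-\Delta)^\sigma\mu-\Delta u=-(-\Delta)^\sigma\mu\ge0 .
\]
Let $x_*$ maximize the first coordinate on $\overline E$. Let $B$ be an open unit ball
disjoint from $\overline E$, with $x_*\in\p B$. We apply \eqref{poisson} with
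$a=\sigma$ in concentric balls increasing to $B$, and keep only the contribution of a
distant region where $f\ge1/2$. This gives
\[
f(x)\ge c\operatorname{dist}(x,\p B)^{\sigma}\qquad\text{in }B .
\]
But $f=0$ a.e.\ in the open set $E$, so any continuous version of $f$ vanishes at $x_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $D:=\R^d\setminus\p\Sigma$, where $\mu\wedge1$ is locally constant. Every point
of $\p\Sigma$ is thick, so $D^*=\R^d$. Theorem \ref{B} gives continuity, and the
$C^{1-s}$ bound on compact sets. Outside a large ball $h=K*w$, which is uniformly
Lipschitz by Lemma \ref{l:compact}. This proves the first bound, and it passes to the
limit $\nu$. A bound with a larger exponent would also pass to $\nu$, contradicting
Proposition \ref{p:sharp}.

Finally, $h(t)-\nu=A(u-w(t))$. Mollifying at scale $r$ and using Theorem \ref{t:rate},
we get for $t\ge1$
\[
\|h(t)-\nu\|_\infty\le Cr^{1-s}+Cr^{-2s}e^{-\lambda t}.
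\]
The choice $r=e^{-\lambda t/(1+s)}$ completes the proof.
\end{proof}

\appendix

\section{Decay in a Slit Ball}

The following is a Carleman-type form of the monotonicity argument in \cite{AC04,CF}.
We use the notation of Section \ref{s:iter}, with $x_0=0$.

\begin{lemma}\label{l:slit}
Let $F$ be continuous near $\overline\BB_R$. Suppose that $F$ is a smooth weak
solution of \eqref{ext} near each point of $\{F\ge0\}\cap\overline\BB_R$, and that
$F<0$ on $\{y=0,\ x\cdot\mathbf n\le0\}\cap\overline\BB_R$. Then $Z:=F_+$ satisfies,
for $0<\rho\le R$,
\[
N_\rho(Z)\le(\rho/R)^\sigma N_R(Z),\qquad
\max_{\overline\BB_{\rho/2}}Z\le C(d,s)\,N_\rho(Z).
\]
\end{lemma}
\begin{proof}
Put $b:=1-2\sigma\in(-1,1)$. The function $Z$ is a Lipschitz subsolution of
\eqref{ext}. It vanishes near the slit, in particular near the origin. Define
\[
H(\rho):=\rho^{-d-b}\int_{\p\BB_\rho}|y|^bZ^2,\qquad
I(\rho):=\int_{\BB_\rho}|y|^b|\nabla Z|^2 .
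\]
Multiplying the equation for $F$ by $Z$ gives
$I=\int_{\p\BB_\rho}|y|^bZ\,\p_\rho Z=\frac12\rho^{d+b}H'$.

A direct computation shows that
$\Psi:=\big(x\cdot\mathbf n+\sqrt{(x\cdot\mathbf n)^2+y^2}\,\big)^\sigma$ is a smooth
positive solution of \eqref{ext} off the slit. It is homogeneous of degree $\sigma$,
so on the unit sphere it is an eigenfunction with eigenvalue
$\sigma(\sigma+d+b-1)=\sigma(d-\sigma)$. Test this spherical equation with
$Z^2/\Psi$, and use $\nabla_T\Psi\cdot\nabla_T(Z^2/\Psi)\le|\nabla_TZ|^2$, where
$\nabla_T$ is the tangential gradient. We obtain
\[
\int_{\p\BB_\rho}|y|^b|\nabla_TZ|^2\ge\frac{\sigma(d-\sigma)}{\rho^2}
\int_{\p\BB_\rho}|y|^bZ^2 .
\]
Also $(\p_\rho Z)^2\ge2\sigma Z\p_\rho Z/\rho-\sigma^2Z^2/\rho^2$. Hence, for a.e.\ $\rho$,
\[
I'\ge\frac{2\sigma}\rho I+\sigma(d-2\sigma)\rho^{d-1-2\sigma}H
=\sigma\big(\rho^{d-2\sigma}H\big)' .
\]
Both $I$ and $H$ vanish for small $\rho$. Therefore $I\ge\sigma\rho^{d-2\sigma}H$,
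that is, $\rho H'\ge2\sigma H$. This proves the first inequality.

The weight $|y|^b$ belongs to the Muckenhoupt class $A_2$. By
\cite[Section 2.3]{FKS}, the maximum of a nonnegative subsolution on
$\overline\BB_{\rho/2}$ is at most a constant times its weighted quadratic mean on
$\BB_\rho$. Since $H$ is nondecreasing, that mean is at most $N_\rho(Z)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC04} I. Athanasopoulos and L. Caffarelli, \emph{Optimal regularity of lower
dimensional obstacle problems}, Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.
\bibitem{AC10} I. Athanasopoulos and L. Caffarelli, \emph{Continuity of the
temperature in boundary heat control problems}, Adv. Math. \textbf{224} (2010), 293--315.
\bibitem{ACM} I. Athanasopoulos, L. Caffarelli and E. Milakis, \emph{Optimality in
nonlocal time-dependent obstacle problems}, arXiv:2601.10417.
\bibitem{BFR} B. Barrios, A. Figalli and X. Ros-Oton, \emph{Free boundary regularity
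in the parabolic fractional obstacle problem}, Comm. Pure Appl. Math. \textbf{71}
(2018), 2129--2159.
\bibitem{Be} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.
\bibitem{Bo} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and
Z. Vondra\v cek, \emph{Potential analysis of stable processes and its extensions},
Lecture Notes in Math. 1980, Springer, 2009.
\bibitem{BCQ} C. Br\"andle, E. Chasseigne and F. Quir\'os, \emph{A nonlocal one-phase
Stefan problem that develops mushy regions}, arXiv:1109.5510.
\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, \emph{The two membranes problem
for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34}
(2017), 899--932.
\bibitem{CF} L. Caffarelli and A. Figalli, \emph{Regularity of solutions to the
parabolic fractional obstacle problem}, J. Reine Angew. Math. \textbf{680} (2013),
191--233.
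\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the
fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007),
1245--1260.
\bibitem{CKKN} R. Chu, I. Kim, Y.-H. Kim and K. Nam, \emph{The nonlocal Stefan problem
via a martingale transport}, arXiv:2310.04640.
\bibitem{DEV} F. del Teso, J. Endal and J. L. V\'azquez, \emph{The one-phase fractional
Stefan problem}, Math. Models Methods Appl. Sci. \textbf{31} (2021), 83--131.
Theorem numbers refer to arXiv:1912.00097.
\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, \emph{The local regularity of
solutions of degenerate elliptic equations}, Comm. Partial Differential Equations
\textbf{7} (1982), 77--116.
\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Regularity theory for nonlocal
obstacle problems with critical and subcritical scaling}, arXiv:2306.16008.
\bibitem{KK} I. Kim and Y.-H. Kim, \emph{The Stefan problem and free targets of optimal
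Brownian martingale transport}, arXiv:2110.03831.
\bibitem{KLP} K. Kim, H.-S. Lee and H. Prasad, \emph{Logarithmic continuity for the
nonlocal degenerate two-phase Stefan problem}, arXiv:2504.17383.
\bibitem{LV} M. Llorca and J. L. V\'azquez, \emph{The fractional Stefan problem: global
regularity of the bounded selfsimilar solution}, arXiv:2512.17725.
\bibitem{RT} X. Ros-Oton and C. Torres-Latorre, \emph{Optimal regularity for
supercritical parabolic obstacle problems}, arXiv:2108.12339.
\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, \emph{Semiconvexity
estimates for nonlinear integro-differential equations}, arXiv:2306.16751.
\bibitem{Ro} H. Rost, \emph{The stopping distributions of a Markov process}, Invent.
Math. \textbf{14} (1971), 1--16.
\bibitem{Si} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional
power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.
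\end{thebibliography}
\end{document}
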